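\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,enumitem,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wopt}{w_{\mathrm{opt}}}
\newcommand{\ewdbsf}{\textsc{EW-DB-SF}}
\newcommand{\ewdbst}{\textsc{EW-DB-ST}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\old}{\operatorname{old}}
\newcommand{\eps}{\varepsilon}

\title{Online Weighted Degree-Bounded Steiner Forest:\\ The Optimal Trade-off between Weight and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotically optimal trade-off between weight and degree for the online \emph{edge-weighted degree-bounded Steiner forest} (\ewdbsf{}) problem. In this problem, a graph with $n$ vertices, edge weights and degree bounds is known in advance, and pairs of vertices arrive one at a time. Each pair has to be connected on arrival by buying edges irrevocably. Let $\rho$ be the ratio of the largest edge weight to the smallest positive one. The best previous algorithm, due to Dehghani, Ehsani, Hajiaghayi, Liaghat, R\"acke and Seddighin, pays $O(\log^2 n)$ times the optimal weight and exceeds the degree bounds by a factor of $O(\log^2 n\log(n\rho))$.

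For an absolute constant $C$ and every $\alpha\ge C\log n$, we give a deterministic polynomial-time algorithm that pays at most $\alpha$ times the optimal weight and exceeds the degree bounds by a factor of
\[
O\Big(\log n+\min\Big\{n,\frac{\log\rho}{\log\alpha}\Big\}\Big).
\]
This factor is tight for all such $n$, $\rho$ and $\alpha$, even for randomized algorithms and for Steiner trees. In particular, both ratios are $O(\log n)$ when the weights are polynomially bounded, which matches the lower bound for each objective on its own.
\end{abstract}

\section{Introduction}

Network design under degree constraints is well understood in the offline setting. F\"urer and Raghavachari~\cite{FR94} (J.~of Algorithms'94) approximate the minimum degree of a Steiner tree to within one. Marathe \emph{et al.}~\cite{MRSR98} (J.~of Algorithms'98) studied degree bounds together with edge weights. For spanning trees, Goemans~\cite{G06} (FOCS'06) and Singh and Lau~\cite{SL07} (STOC'07) attain the optimal weight with additive degree errors of two and one, respectively. For the \emph{edge-weighted degree-bounded Steiner forest} (\ewdbsf{}) problem, Lau and Singh~\cite{LS13} (STOC'08) attain twice the optimal weight with an additive error of three.

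In the \emph{online setting}, each of the two objectives separately has competitive ratio $\Theta(\log n)$. For the weight, Imase and Waxman~\cite{IW91} (SIAM J.~D.~M.'91) proved this for Steiner trees. For Steiner forests, Awerbuch, Azar and Bartal~\cite{AAB96} (SODA'96) showed that the greedy algorithm is $O(\log^2 k)$-competitive on $k$ demands. Berman and Coulston~\cite{BC97} (STOC'97) reached $O(\log k)$ by buying additional paths between terminals. Gholami \emph{et al.}~\cite{GHHJ26} recently showed that greedy itself has ratio $\Theta(\log k\log\log k)$. For the degrees, Dehghani \emph{et al.}~\cite{DEHLR16} (SODA'16) gave an $O(\log n)$-competitive algorithm and a matching lower bound. They also showed that if the weights are unrestricted, then one of the two ratios must be $\Omega(n)$. A guarantee for both objectives must therefore involve the ratio $\rho$ of the largest edge weight to the smallest positive one.

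Such a guarantee was obtained by Dehghani, Ehsani, Hajiaghayi, Liaghat, R\"acke and Seddighin~\cite{DEHLRS16} (ICALP'16) through a reduction to online mixed packing/covering. Their main theorem gives weight ratio $O(\log^2 n)$ with degree violation $O(\log^2 n\log(n\rho))$. Alternatively, it gives $O(\log^2 n\,\frac{\log(n\rho)}{\log\log(n\rho)})$ for both.\footnote{We compare with Theorem~1.1 of~\cite{DEHLRS16}. The bounds derived in Section~4 of its arXiv version carry a further factor of $\log n$.} To our knowledge these bounds have not been improved.

\subsection{Our Results and Techniques}

Let $\wopt$ be the least weight of a subgraph that connects all demands and obeys the degree bounds $b_v$. The \emph{load} of a vertex $v$ is its degree in the online solution divided by $b_v$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $\alpha\ge C\log n$, there is a deterministic polynomial-time online algorithm for \ewdbsf{} whose solution has weight at most $\alpha\,\wopt$ and maximum load
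\[
O\Big(\log n+\min\Big\{n,\frac{\log\rho}{\log\alpha}\Big\}\Big).
\]
The algorithm needs no information about $\wopt$ or the number of demands.
\end{theorem}

For example, weight $O(\log n)\wopt$ comes with load $O(\log n+\log\rho/\log\log n)$. Both ratios are thus $O(\log n)$ for all $\rho\le(\log n)^{O(\log n)}$. If the two objectives are balanced, both ratios are $O(\log n+\log\rho/\log\log(n\rho))$.

No deterministic algorithm achieves $\alpha=o(\log n)$, even without degree bounds~\cite{IW91}. Up to the value of $C$, Theorem~\ref{thm:main} therefore covers every achievable $\alpha$. The next theorem shows that its load is optimal throughout, already in the Steiner tree case (\ewdbst{}), where all demands share a root.

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $\rho\ge1$ and $\alpha\ge2$, and consider instances of \ewdbst{} with at most $n$ vertices and weights in $[1,\rho]$. If a randomized online algorithm has expected weight at most $\alpha\,\wopt$ on all of them, then on one of them its expected maximum load is $\Omega(\log n+\min\{n,\log\rho/\log\alpha\})$.
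\end{theorem}

Theorem~\ref{thm:lower} is in essence the pair of lower bounds of~\cite{DEHLR16}, with the dependence on $\rho$ and $\alpha$ made explicit. Our contribution is the matching algorithm. We also give a much simpler algorithm, which is already optimal when $\rho$ is polynomially bounded or $\wopt$ is approximately known.

\begin{theorem}\label{thm:simple}
Given a number $0<W\le\wopt$, a deterministic polynomial-time online algorithm serves any $k$ demands with weight $O(\log 2k)\,\wopt$ and maximum load $O(\log(n\,\wopt/W))$.
\end{theorem}

Taking $W$ to be the smallest edge weight gives load $O(\log(n\rho))$. An estimate of $\wopt$ within a polynomial factor gives load $O(\log n)$ for every $\rho$.

\paragraph{Cutting the optimal solution}
At a distance scale $\lambda$, we cut an offline forest into pieces that have diameter at most $\lambda$ and avoid the overloaded vertices. Suppose that the algorithm connects the terminals within each piece. Then the demands that it fails to serve at this scale form a forest on the pieces, so there are no more of them than cut edges. The number of cut edges is the \emph{sum} of a weight term and a degree term, and this is why the two logarithms do not multiply. The extra connections at each scale follow Berman and Coulston~\cite{BC97}. Counting demands as the edges of a forest follows the unweighted analysis in~\cite{DEHLR16}. These ideas suffice for Theorem~\ref{thm:simple}.

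\paragraph{Two prices per vertex}
For Theorem~\ref{thm:main} we may spend only $O(1)$ load while the optimum grows by a factor $R\approx\sqrt{\alpha}$. We give the vertices prices that grow exponentially with their use, as in Aspnes \emph{et al.}~\cite{AAFPW97} and in~\cite{DEHLRS16}. Over such a period the total price can grow by a factor of $R$, and we can afford only a constant factor. We therefore group the components of the solution into classes by size, and divide the price of a vertex by $R$ when its class rises. There are few classes, so this costs only $O(\log n)$ load in total. It remains to control the charges that are never discounted. A second price separates them from the others, and we bound them by segments of the offline forest that overlap only $O(\log R)$ times.

\subsection{Preliminaries}

Logarithms are in base two. The graph $G=(V,E)$ has $n\ge 2$ vertices, edge weights $w$, and integer degree bounds, which we may assume satisfy $1\le b_v\le n$. The demands $(s_i,t_i)$ arrive online, and some subgraph that obeys the bounds connects all of them. We write $H$ for the spanning subgraph formed by the edges bought so far. ``Connected'' refers to $H$ unless we say otherwise. A demand that is connected on arrival is discarded, so fewer than $n$ demands remain. For a forest $F$ and $\Gamma\subseteq V$, let $\deg_F(\Gamma)=\sum_{v\in\Gamma}\deg_F(v)$.

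We assume that all weights lie in $[1,\rho]$, so that $1\le\wopt\le n\rho$. Zero weights can be allowed in Theorem~\ref{thm:main} by raising them to $1/(2\alpha n)$. If $\wopt=0$, the algorithm then buys no edge of positive original weight. Otherwise $\wopt$ at most doubles. The ratio $\rho$ becomes $2\alpha n\rho$, which changes the load bound by a constant factor.

We use one offline result.

\begin{theorem}[Lau and Singh~\cite{LS13}]\label{thm:LS}
Given a feasible instance of \ewdbsf{}, one can compute in polynomial time a forest $F$ that connects all demands, has $w(F)\le2\wopt$, and has $\deg_F(v)\le b_v+3\le 4b_v$ for all $v$.
\end{theorem}

\subsection{Overview of the Paper}

Section~\ref{sec:cut} develops the cutting argument and proves Theorem~\ref{thm:simple}. Section~\ref{sec:alg} describes the main algorithm, and Section~\ref{sec:phase} analyzes one of its phases. Section~\ref{sec:together} derives Theorem~\ref{thm:main}. The lower bound is proved in Appendix~\ref{sec:lower}, and the running time is discussed in Appendix~\ref{sec:time}.

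\section{Cutting the Optimal Solution}\label{sec:cut}

For a forest $F$, a set $\Gamma\subseteq V$ and $\lambda>0$, define
\[
\kappa(F,\Gamma,\lambda):=\deg_F(\Gamma)+\lfloor 2w(F)/\lambda\rfloor .
\]

\begin{lemma}\label{lm:cut}
There is a set $K$ of at most $\kappa(F,\Gamma,\lambda)$ edges of $F$ such that any two distinct vertices in one component of $F-K$ are joined in $F$ by a path that has weight at most $\lambda$ and avoids $\Gamma$.
\end{lemma}
\begin{proof}
Root each tree of $F$, and let $d(v)$ be the weighted depth of $v$. Choose $\xi\in[0,1)$ uniformly at random. Delete every edge whose ends have different values of $\lfloor 2d(v)/\lambda+\xi\rfloor$. An edge $e$ is deleted with probability at most $2w(e)/\lambda$, so some $\xi$ deletes at most $\lfloor2w(F)/\lambda\rfloor$ edges. A remaining path ascends by less than $\lambda/2$ and then descends by less than $\lambda/2$. Finally, delete all edges incident with $\Gamma$.
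\end{proof}

We call the components of $F-K$ \emph{pieces}. Suppose that $F$ connects some demands, and that these form a forest when viewed as edges between pieces. Then there are at most $|K|$ of them, because a tree with $m$ deleted edges has $m+1$ pieces. The following lemma produces such forests.

\begin{lemma}\label{lm:forest}
Let $d_1,\dots,d_m$ be demands in order of arrival, and give each end of each demand a label. Suppose that for every $i$ there is a moment during the service of $d_i$ at which the ends of $d_i$ are disconnected, while any two ends of $d_1,\dots,d_i$ with the same label are connected. Then the demands, viewed as edges between labels, form a forest.
\end{lemma}
\begin{proof}
Suppose that there is a cycle, possibly a loop, and let $d_i$ be its last demand. At the given moment the other demands of the cycle are connected, and so are the ends with equal labels. Going around the cycle connects the ends of $d_i$, a contradiction.
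\end{proof}

\begin{lemma}\label{lm:sum}
Let $\lambda$ range over a geometric progression with ratio two. For $x\ge0$, $M\ge1$ and $q:V\to\mathbb R_{>0}$,
\begin{align}
\sum_\lambda\lambda\min\{M,\lfloor x/\lambda\rfloor\}&\le(\log M+3)\,x,\label{eq:s1}\\
\sum_\lambda\lambda\deg_F(\{q>\lambda\})&\le2\sum_v\deg_F(v)q(v).\label{eq:s2}
\end{align}
Consequently,
\begin{equation}\label{eq:s3}
\sum_\lambda\lambda\min\{M,\kappa(F,\{q>\lambda\},\lambda)\}\le2\sum_v\deg_F(v)q(v)+2(\log M+3)\,w(F).
\end{equation}
\end{lemma}
\begin{proof}
In \eqref{eq:s1}, the terms with $\lambda>x$ vanish, and those with $\lambda\le x/M$ sum to at most $2x$. At most $\log M+1$ terms remain, and each is at most $x$. For \eqref{eq:s2}, the values of $\lambda$ below $q(v)$ sum to at most $2q(v)$.
\end{proof}

We can now give the simple algorithm. For each $r\ge0$ it keeps a forest $H_r$, initially without vertices, and uses the scale $\lambda_r=2^rW/n$. The solution $H$ consists of the edges of all the $H_r$. A vertex $v$ is \emph{saturated} in layer $r$ if $\deg_{H_r}(v)\ge8b_v+2$.

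\begin{algorithm}[ht]
\caption{Serving a demand $(s,t)$ by layers}\label{alg:simple}
For $r=0,1,2,\dots$, until $s$ and $t$ are connected in $H$:
\begin{enumerate}[nosep]
\item Add $s$ and $t$ to the vertex set of $H_r$.
\item While $G$ has a path of weight at most $\lambda_r$ that joins two components of $H_r$ and contains no vertex saturated in layer $r$, add to $H_r$ such a path with no inner vertex in $H_r$.
\end{enumerate}
\end{algorithm}

Any path that joins two components of $H_r$ has a subpath that does so with no inner vertex in $H_r$. Thus Step~2 is well defined.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Consider any point of the run. Let $N_r$ demands have entered layer $r$, and let $\Gamma_r$ be the set of vertices saturated in it. Every added path merges two components of $H_r$, so $w(H_r)\le2N_r\lambda_r$. Its ends were unsaturated and its inner vertices are new, so $\deg_{H_r}(v)\le8b_v+2\le10b_v$ for all $v$.

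Every leaf of $H_r$ is an end of one of the $N_r$ demands. In any forest, the sum of $\deg(v)-2$ over the vertices of degree at least two is at most the number of leaves. Hence $\sum_{v\in\Gamma_r}8b_v\le2N_r$.

Cut an optimal forest by Lemma~\ref{lm:cut} with $\Gamma_r$ and $\lambda_r$. Whenever Step~2 ends, any two vertices of $H_r$ in one piece are connected. Apply Lemma~\ref{lm:forest} to the demands that enter layer $r+1$, with the pieces as labels. This gives
\[
N_{r+1}\le\sum_{v\in\Gamma_r}b_v+\frac{2\wopt}{\lambda_r}\le\frac{N_r}4+\frac{2\wopt}{\lambda_r},
\qquad\text{and so}\qquad
\lambda_{r+1}N_{r+1}\le\frac{\lambda_rN_r}2+4\wopt .
\]
Since $\lambda_0N_0\le W\le\wopt$, induction gives $\lambda_rN_r\le8\wopt$ for all $r$. So only the layers with $\lambda_r\le8\wopt$ are used, and every load is at most $10(\log(n\wopt/W)+4)$. Moreover $N_r\le\min\{k,\lfloor8\wopt/\lambda_r\rfloor\}$, and \eqref{eq:s1} gives $w(H)\le16(\log k+3)\wopt$.
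\end{proof}

\section{An Online Algorithm with Two Prices}\label{sec:alg}

Fix an integer $R\ge2$ with $R^2\ge\log n$, and let $\eps=1/2500$. We describe an algorithm with weight $O(R^2)\wopt$ and load $O(\log n+\log\rho/\log R)$.

\subsection{Classes, Prices and Phases}

If the component of $v$ in $H$ has $m$ vertices, the \emph{class} of $v$, and of that component, is $\cl(v)=\lfloor(\log m)/R\rfloor$. Classes never decrease, and they are at most $h:=\lfloor(\log n)/R\rfloor$. The algorithm runs in phases. We write $\old(v)$ for the class of $v$ at the start of the current phase, and call $v$ \emph{fresh} if $\cl(v)>\old(v)$.

Each vertex has two prices $0<p(v)\le q(v)$. Initially all prices are equal. The \emph{potential} is $\Phi=\sum_vb_vq(v)$. Within a phase, prices change in three ways.
\begin{itemize}[itemsep=0pt]
\item A \emph{$q$-charge} at $v$ multiplies $q(v)$ by $1+\eps/b_v$. Its \emph{size} is $1$. It is made only at fresh vertices.
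\item A \emph{$p$-charge} at $v$ of size $z\in\{1,1/R\}$ multiplies $p(v)$ by $1+z\eps/b_v$, and then sets $q(v)\gets\max\{q(v),p(v)\}$. The size is $1$ unless stated otherwise.
\item Whenever $\cl(v)$ rises, $p(v)$ is divided by $R$.
\end{itemize}
The \emph{amount} of a charge is the value of the charged price just before the charge. A charge raises $\Phi$ by at most $\eps$ times its amount. Every operation below makes its charges before it buys its edges.

Phase $i=0,1,\dots$ has \emph{budget} $B=R^i$. Its \emph{scales} are the numbers $2^rB/n$ for $r\ge0$, and we put $\lambda_0=B/n$. To \emph{open} a phase, we multiply all prices by the common factor that makes $\Phi=R^2B$. We also create empty sets of terminals $T_\lambda$ and $T_{\lambda,j}$ for every scale $\lambda$ and class $j$.

When a demand arrives, we use Theorem~\ref{thm:LS} to compute a forest $F'$ for all the demands so far, including the new one. While $w(F')>RB$, we close the current phase and open the next. The demand is then served in the current phase.

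The \emph{reference forest} $F$ of a phase is the forest computed for the last demand of that phase. It has no edges if the phase has no demand. Thus $F$ connects all demands of the phase, and
\begin{equation}\label{eq:F}
w(F)\le\min\{RB,\,2\wopt\},\qquad\deg_F(v)\le4b_v .
\end{equation}
To \emph{close} the phase, we buy $F$ and then set $q(v)\gets\max\{q(v)/R,\,p(v)\}$ for every fresh vertex $v$.

\subsection{Links and Lifts}

A path is \emph{$\lambda$-open} if it has weight at most $\lambda$ and all its vertices have $q(v)\le\lambda$.

\paragraph{Links}
Let $P$ be a path whose ends are disconnected. Take a largest component that meets $P$, and let $u$ and $u'$ be the first and last vertices of $P$ in that component. To \emph{link} along $P$, we charge each vertex of the set $\{u,u'\}$ once, and buy the parts of $P$ before $u$ and after $u'$. This connects the ends of $P$. The charged vertices have the highest class on $P$. For every other vertex that receives an edge, the size of its component at least doubles.

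The procedure \textsc{Merge} applies the following two rules, for any scale $\lambda$ and class $j$, until neither applies.
\begin{description}[itemsep=0pt]
\item[(M1)] Suppose that a $\lambda$-open path $P$ joins two disconnected vertices of $T_\lambda$, and $\max_{v\in P}\cl(v)>\max_{v\in P}\old(v)$. Link along $P$ with $q$-charges. The charged vertices are indeed fresh.
\item[(M2)] Suppose that a path $P$ of weight at most $\lambda$ joins two disconnected vertices of $T_{\lambda,j}$, that $\max_{v\in P}\cl(v)=j$, and that every vertex of class $j$ on $P$ has $p(v)\le\lambda$. Link along $P$ with $p$-charges.
\end{description}

\paragraph{Lifts}
Let $x$ be an end of the current demand, and let $x'$ be its other end. A \emph{$j$-path} is a path that starts at $x$, ends at a vertex of class $j$, and has all its other vertices in classes below $j$. The \emph{cost} of a $j$-path $Q$ that ends at $u$ is $\max\{w(Q),p(u)\}$.

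The procedure \textsc{Lift}$(x,\lambda)$ computes the set $Y$ of vertices that can be reached from $x$ by a $\lambda$-open path. If no vertex of $Y$ has a higher class than $x$, it does nothing. Otherwise let $j$ be the highest class in $Y$. There is a $\lambda$-open $j$-path, and its cost is at most $\lambda$. Let $Q$ be a $j$-path of minimum cost among all $j$-paths, open or not, and let $(y,u)$ be its last edge. The first applicable rule below is executed.
\begin{description}[itemsep=0pt]
\item[(L1)] If no $v\in Y$ has $\old(v)=j$, take a $\lambda$-open $j$-path, make a $q$-charge at its last vertex (which is fresh), and buy the path.
\item[(L2)] If there is an $x$--$x'$ path $P$ of weight at most $\lambda$ with all classes below $j$, make a $p$-charge of size $1/R$ at $u$. Buy $P$, and buy $Q$ except for its last edge. Store that edge as a \emph{$j$-ticket} with \emph{tail} $y$ and \emph{head} $u$.
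\item[(L3)] Otherwise, make a $p$-charge at $u$ and buy $Q$.
\end{description}
So a lift either connects the demand or leaves $x$ with a class at least as high as any that it found in $Y$.

\paragraph{Tickets}
Rule (L2) buys $P$ without charging its vertices. Tickets limit how often this can happen to one vertex. They are kept from phase to phase, and a $j$-ticket is \emph{live} as long as its tail has class below $j$.

At the end of (L2), if the component of $x$ contains the tails of at least $R$ live $j$-tickets, we \emph{redeem} $R$ of them. This means that we buy the edge of one of these $R$ tickets. The component then has class at least $j$, so no ticket is redeemed twice.

The edge is chosen by a pessimistic estimator in the sense of Raghavan~\cite{R88}. Let $g(u)$ be the number of redeemed tickets with head $u$, and let $a(u)$ be the number of those whose edge was chosen. We choose the edge that minimizes the new value of
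\[
\Psi=\sum_u2^{a(u)}(1+1/R)^{-g(u)} .
\]

\begin{lemma}\label{lm:ticket}
At all times $a(u)\le\log n+2g(u)/R$ for every vertex $u$.
\end{lemma}
\begin{proof}
Suppose that $u$ is the head of $m$ of the $R$ tickets. A uniformly random choice multiplies its term in $\Psi$ by $(1+m/R)(1+1/R)^{-m}\le1$ in expectation. Hence $\Psi$ never exceeds its initial value $n$, and $a(u)\le\log n+g(u)\log(1+1/R)$.
\end{proof}

Algorithm~\ref{alg:main} combines these operations. It stops as soon as $s$ and $t$ are connected. This is tested at the start and after each call of \textsc{Lift} or \textsc{Merge}.

\begin{algorithm}[ht]
\caption{Serving a demand $(s,t)$ within a phase}\label{alg:main}
For $\lambda=\lambda_0,2\lambda_0,4\lambda_0,\dots$, execute \emph{round} $\lambda$:
\begin{enumerate}[nosep]
\item Call \textsc{Lift}$(s,\lambda)$ and then \textsc{Lift}$(t,\lambda)$.
\item Insert $s$ and $t$ into $T_\lambda$, and call \textsc{Merge}.
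\item If $\cl(s)=\cl(t)$, let $j$ be this class. For $\mu=\lambda_0,2\lambda_0,\dots,\lambda$ in turn, insert $s$ and $t$ into $T_{\mu,j}$ and call \textsc{Merge}.
\end{enumerate}
\end{algorithm}

\section{Analyzing a Phase}\label{sec:phase}

Fix a phase with budget $B$ and reference forest $F$. We first bound the weight that it buys. We then show that closing it brings the potential back to $O(R^2B)$.

\subsection{The Weight of a Phase}

Let $q^*$ and $\Phi^*$ be the values of $q$ and $\Phi$ after the last demand of the phase has been served. Up to that point $q$ does not decrease. Let $N_\lambda$ be the number of demands of the phase that begin round $\lambda$, and put $\Lambda=\sum_\lambda\lambda N_\lambda$.

\begin{lemma}\label{lm:account}
The charges of the phase have total amount at most $14\Lambda$. The edges that the phase buys in lifts and links, together with the tickets that it stores, have total weight at most $10\Lambda$.
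\end{lemma}
\begin{proof}
A lift in round $\lambda$ has amount at most $\lambda$ and weight at most $2\lambda$, including its ticket. A link at scale $\mu$ has amount at most $2\mu$ and weight at most $\mu$. It reduces the number of components that meet its terminal set, so each insertion of a demand into a set pays for at most two links. Round $\lambda$ makes two lifts, one insertion at scale $\lambda$ in Step~2, and insertions at scales summing to at most $2\lambda$ in Step~3. It therefore accounts for amount $(2+4+8)\lambda$ and weight $(4+2+4)\lambda$.
\end{proof}

\begin{lemma}\label{lm:count}
For every scale $\lambda$ we have $N_{2\lambda}\le5\,\kappa(F,\{q^*>\lambda\},\lambda)$.
\end{lemma}
\begin{proof}
Cut $F$ by Lemma~\ref{lm:cut} with $\Gamma=\{q^*>\lambda\}$, and let $K$ be the set of deleted edges. The path in $F$ between two distinct vertices of a piece is $\lambda$-open throughout the phase. For a piece $X$, put $\old(X)=\max_{v\in X}\old(v)$.

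Let $d_1,\dots,d_m$ be the demands that begin round $2\lambda$, and let $\tau_i$ be the moment at which $d_i$ finishes round $\lambda$. At $\tau_i$ the ends of $d_i$ are disconnected, the ends of $d_1,\dots,d_i$ lie in $T_\lambda$, and neither (M1) nor (M2) applies. We use two facts.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item An end $x\in X$ of $d_i$ has $\cl(x)\ge\old(X)$ from the completion of its lift in round $\lambda$ onwards. Indeed, $X\setminus\{x\}\subseteq Y$ in that lift, and the lift did not connect $d_i$.
\item Let $x,y\in X$ be ends of $d_1,\dots,d_i$ that are disconnected at $\tau_i$. Then $\cl(x)=\cl(y)=\old(X)$ at $\tau_i$, and this is the highest class on their path in $F$. Indeed, (M1) does not apply to this path, so all its classes are at most $\old(X)$. Now use (i).
\end{enumerate}
Call $d_i$ \emph{balanced} if its two ends have the same class at $\tau_i$.

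We first count the unbalanced demands. At $\tau_i$, the ends of $d_1,\dots,d_i$ that lie in one piece have the same class by (ii). The two ends of an earlier demand also have the same class, since they are connected. Hence an unbalanced $d_i$, viewed as an edge between pieces, closes no cycle with $d_1,\dots,d_{i-1}$. So at most $|K|$ demands are unbalanced.

Now let $x\in X$ be an end of a balanced demand $d_i$. Label it $(X,0)$ if $\cl(x)=\old(X)$ at $\tau_i$, and $(X,1)$ otherwise. We verify the hypothesis of Lemma~\ref{lm:forest} for the balanced demands, at the moments $\tau_i$. Two ends labelled $(X,1)$ are connected by (ii).

Consider an end $x$ labelled $(X,0)$. Its demand passed the test in Step~3 of round $\lambda$, since otherwise the round would have ended there with the demand unbalanced. By (i) and the monotonicity of classes, $x$ had class $\old(X)$ at that test. So $x$ was inserted into $T_{\lambda,\old(X)}$. If two such ends were disconnected at $\tau_i$, then (M2) would apply to their path in $F$, by (ii) and $p\le q\le\lambda$. Hence they are connected.

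Thus the balanced demands form a forest on the labels. The two ends of such a demand lie in different pieces, as otherwise (ii) would give them the same label. They therefore lie in a tree of $F$ that contains an edge of $K$. These trees have at most $2|K|$ pieces in total, and so at most $4|K|$ labels. Altogether $m\le5|K|$.
\end{proof}

\begin{lemma}\label{lm:weight}
Both $\Lambda$ and $\Phi^*$ are $O(R^2B+w(F)\log n)$.
\end{lemma}
\begin{proof}
We have $N_\lambda\le n$ for all $\lambda$, and in particular $\lambda_0N_{\lambda_0}\le B$. By Lemma~\ref{lm:count}, \eqref{eq:s3} and \eqref{eq:F},
\[
\Lambda\le B+10\sum_\lambda\lambda\min\{n,\kappa(F,\{q^*>\lambda\},\lambda)\}\le B+80\,\Phi^*+20(\log n+3)\,w(F).
\]
Lemma~\ref{lm:account} gives $\Phi^*\le R^2B+14\eps\Lambda$. Since $80\cdot14\eps<1/2$, the claim follows.
\end{proof}

These proofs also apply to a run that is interrupted after any round. The scales reached are therefore bounded, and Algorithm~\ref{alg:main} terminates.

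\subsection{The Potential after a Phase}

Suppose now that the phase is closed. Call the components of $H$ just after $F$ is bought the \emph{final components}. Each tree of $F$ lies inside one of them. Let $p^*$ be the value of $p$ at that moment, and put $\Pi=\sum_vb_vp^*(v)$. We will often use the following observation: once $v$ has reached the class of its final component, $p(v)$ no longer decreases, and so $p(v)\le p^*(v)$.

Call a $p$-charge \emph{lasting} if it has size $1$ and the charged vertex already has the class of its final component. Any other $p$-charge has size $1/R$ or is followed by a division by $R$. It thus contributes at most $\eps/R$ times its amount to $\Pi$. Let $A_M$ and $A_L$ be the total amounts of the lasting charges made by (M2) and by (L3), respectively. By Lemma~\ref{lm:account},
\begin{equation}\label{eq:Pi}
\Pi\le R^2B+\eps\,(14\Lambda/R+A_M+A_L).
\end{equation}

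\begin{lemma}\label{lm:AM}
$A_M\le4B+64\,\Pi+16(R+3)\,w(F)$.
\end{lemma}
\begin{proof}
Fix a final component $Z$. Let $J$ be its class, and let $F_Z$ be the part of $F$ inside $Z$. Let $M^Z_\mu$ be the number of demands in $Z$ that are inserted into $T_{\mu,J}$. A link for $T_{\mu,j}$ charges vertices of class $j$. So the lasting charges of (M2) in $Z$ come from the sets $T_{\mu,J}$, and their total amount is at most $4\sum_\mu\mu M^Z_\mu$.

We first show that $M_\mu^Z\le2^R$. Consider the components of class $J$ inside $Z$ that exist at the start of the phase, or that arise when an edge joins two components of lower class. Their vertex sets are pairwise disjoint. Each has at least $2^{RJ}$ vertices, while $|Z|<2^{R(J+1)}$. So there are fewer than $2^R$ of them, and fewer than $2^R$ merges of two components of class $J$ take place in $Z$. Each demand counted by $M^Z_\mu$ forces such a merge during its own service.

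Next we show that $M^Z_{2\mu}\le\kappa(F_Z,\{p^*>\mu\},\mu)$. Cut $F_Z$ by Lemma~\ref{lm:cut} with these parameters. The path between two distinct vertices of a piece has weight at most $\mu$. Its classes are at most $J$, and its vertices of class $J$ have $p\le p^*\le\mu$. By (M2), any two vertices of $T_{\mu,J}$ in one piece are therefore connected after each call of \textsc{Merge}. A demand enters $T_{2\mu,J}$ only if it has entered $T_{\mu,J}$ and is still disconnected after the following call. Lemma~\ref{lm:forest}, with the pieces as labels, gives the bound.

Finally, $\sum_Z\lambda_0M^Z_{\lambda_0}\le B$. Applying \eqref{eq:s3} to each $F_Z$ with $M=2^R$ and using \eqref{eq:F}, we get
\[
A_M\le4B+8\sum_Z\sum_\mu\mu M^Z_{2\mu}\le4B+8\big(8\,\Pi+2(R+3)\,w(F)\big).\qedhere
\]
\end{proof}

The next lemma is where a factor $\log n$ in front of $w(F)$ is replaced by $\log R$. Rule (L3) is used only near a vertex that already had the target class when the phase began. That vertex was also available to all earlier lifts nearby, and so it limits their cost.

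\begin{lemma}\label{lm:AL}
$A_L\le2\Lambda/R+32\,\Pi+4(\log R+4)\,w(F)$.
\end{lemma}
\begin{proof}
Consider the lifts that make a lasting charge by (L3). For such a lift $\ell$, let $x_\ell$ be its terminal, $\lambda_\ell$ its round, $j_\ell$ its target class, and $c_\ell\le\lambda_\ell$ the cost of its path $Q$. The amount of its charge is at most $c_\ell$. As the charge is lasting, $j_\ell$ is the class of the final component of $x_\ell$.

The lifts with $c_\ell\le\lambda_\ell/R$ contribute at most $2\Lambda/R$, and we discard them. For each remaining lift, let $\gamma_\ell$ be the integer power of two with $\gamma_\ell<c_\ell\le2\gamma_\ell$. Then
\begin{equation}\label{eq:gamma}
\gamma_\ell<\lambda_\ell<2R\gamma_\ell .
\end{equation}

Call a walk from $x_\ell$ \emph{admissible} if, at the start of lift $\ell$, all its vertices have class at most $j_\ell$, and those of class $j_\ell$ have $p\le\gamma_\ell$. The minimality of $c_\ell$ gives the following.
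\begin{itemize}
\item[$(*)$] At the start of lift $\ell$, no admissible walk of weight at most $\gamma_\ell$ contains a vertex of class $j_\ell$.
\end{itemize}
Indeed, the part of such a walk up to its first vertex of class $j_\ell$ would contain a $j_\ell$-path of cost at most $\gamma_\ell$.

Let $F_\gamma$ be obtained from $F$ by deleting all edges incident with $\{p^*>\gamma\}$. Note that $F_{\gamma'}\subseteq F_\gamma$ for $\gamma'\le\gamma$. Every path from $x_\ell$ in $F_{\gamma_\ell}$ is admissible, because it stays in the final component of $x_\ell$, and its vertices of class $j_\ell$ have $p\le p^*\le\gamma_\ell$. This has the following consequence.
\begin{itemize}
\item[$(**)$] If $\ell'\ne\ell$, and $x_{\ell'}$ is within distance $\gamma_\ell$ of $x_\ell$ in $F_{\gamma_\ell}$, then $j_{\ell'}=j_\ell$, the lift $\ell'$ occurs after $\ell$, and $\gamma_{\ell'}\ne\gamma_\ell$.
\end{itemize}
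The classes agree because both terminals lie in one final component. If $\ell'$ came first, then $x_{\ell'}$ would have class $j_\ell$ at the start of $\ell$, contrary to $(*)$. If $\gamma_{\ell'}=\gamma_\ell$, then by symmetry each lift would occur after the other.

Call $\ell$ \emph{shallow} if the whole component of $x_\ell$ in $F_{\gamma_\ell}$ is within distance less than $\gamma_\ell/2$ of $x_\ell$. Otherwise call it \emph{deep}.

\emph{Shallow lifts.} By $(**)$, the shallow lifts with $\gamma_\ell=\gamma$ have their terminals in distinct components of $F_\gamma$. None of these components is a whole tree of $F$. If it were, it would contain a path of weight less than $\gamma<\lambda_\ell$ from $x_\ell$ to the other end of its demand. By $(*)$ all classes on this path would be below $j_\ell$, and (L2) would have been used instead of (L3). Hence there are at most $2\deg_F(\{p^*>\gamma\})$ such lifts. By \eqref{eq:s2} and \eqref{eq:F}, all shallow lifts together contribute at most
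\[
\sum_\gamma 2\gamma\cdot2\deg_F(\{p^*>\gamma\})\le32\,\Pi .
\]

\emph{Deep lifts.} Regard each edge $e$ as an interval of length $w(e)$. For a deep lift $\ell$, let $S_\ell$ be the initial segment of length $\gamma_\ell/2$ of some path from $x_\ell$ in $F_{\gamma_\ell}$. Suppose that $S_\ell$ meets $S_{\ell'}$, where $\ell'\ne\ell$ and $\gamma_{\ell'}\le\gamma_\ell$. Then $x_{\ell'}$ is within distance $(\gamma_\ell+\gamma_{\ell'})/2$ of $x_\ell$ in $F_{\gamma_\ell}$. By $(**)$, the lift $\ell'$ occurs later, has the same target class $j$, and has $\gamma_{\ell'}\le\gamma_\ell/2$. So the distance is at most $3\gamma_\ell/4$.

Rule (L1) did not apply in lift $\ell'$. At that time there was thus a $\lambda_{\ell'}$-open path from $x_{\ell'}$ to a vertex $v$ with $\old(v)=j$, and all classes on this path were at most $j$. Classes and $q$-prices do not decrease. So at the start of the earlier lift $\ell$, the vertices of this path had class at most $j$ and $p\le q\le\lambda_{\ell'}$, and $v$ had class exactly $j$.

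If $\lambda_{\ell'}\le\gamma_\ell/4$, then appending this path to the $x_\ell$--$x_{\ell'}$ path contradicts $(*)$. Hence $\lambda_{\ell'}>\gamma_\ell/4$, and \eqref{eq:gamma} gives $\gamma_{\ell'}>\gamma_\ell/(8R)$.

The segments through any one point of $F$ therefore have distinct values $\gamma_\ell$, all within a factor $8R$ of each other. There are at most $\log R+4$ of them. Since $c_\ell$ is at most four times the length of $S_\ell$, the deep lifts contribute at most $4(\log R+4)\,w(F)$.
\end{proof}

\begin{lemma}\label{lm:close}
There is an absolute constant $C_0\ge1$ such that $\Phi\le C_0R^2B$ after the phase is closed.
\end{lemma}
\begin{proof}
Since $w(F)\le RB$ and $\log n\le R^2$, Lemma~\ref{lm:weight} shows that $\Lambda/R$ and $\Phi^*/R$ are $O(R^2B)$. Substituting Lemmas~\ref{lm:AM} and~\ref{lm:AL} into \eqref{eq:Pi} gives $\Pi\le96\eps\,\Pi+O(R^2B)$. Hence $\Pi=O(R^2B)$.

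After closing, a fresh vertex has $q(v)\le q^*(v)/R+p^*(v)$. Any other vertex received no $q$-charge in the phase, and its $p$-price never fell. Its $q$-price is thus the larger of $p^*(v)$ and its $q$-price at the start of the phase. Summing over all vertices gives $\Phi\le R^2B+\Phi^*/R+\Pi=O(R^2B)$.
\end{proof}

\section{Putting Everything Together}\label{sec:together}

Let $I$ be the index of the last phase. A phase $i\ge1$ is opened only when a forest of weight at most $2\wopt$ weighs more than $R^i$. Together with $\wopt\ge1$, this gives
\begin{equation}\label{eq:I}
R^I\le2\wopt\le2n\rho .
\end{equation}

\begin{theorem}\label{thm:R}
For every integer $R\ge2$ with $R^2\ge\log n$, the algorithm of Section~\ref{sec:alg} has weight $O(R^2)\wopt$ and maximum load $O(\log n+\log\rho/\log R)$.
\end{theorem}
\begin{proof}
\emph{Weight.} Let $F_i$ be the reference forest of phase $i$. By Lemmas~\ref{lm:account} and~\ref{lm:weight}, the total weight is
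\[
O\Big(\sum_{i=0}^I\big(R^{i+2}+w(F_i)\log n\big)\Big).
\]
We have $w(F_i)\le R^{i+1}$ for $i<I$, and $w(F_I)\le2\wopt$. By \eqref{eq:I} the sum is $O(R^2+\log n)\wopt=O(R^2)\wopt$.

\emph{Charges.} Fix a vertex $v$, and let $\sigma$ be the total size of all its $p$-charges. We follow the ratio $p(v)/B$ through the run. It starts at no less than $R^2/n^2$. A $p$-charge of size $z$ multiplies it by $1+z\eps/b_v\ge2^{z\eps/b_v}$. Opening a new phase divides it by at most $C_0$, by Lemma~\ref{lm:close}. Rises in class divide it by at most $R^h\le2^{Rh}\le n$ in total. At the end it is at most $\Phi^*/B=O(R^2\log n)$, by Lemma~\ref{lm:weight} and \eqref{eq:F}. Therefore
\[
2^{\eps\sigma/b_v}=O\big(C_0^I\,n^3\log n\big),\qquad\text{and so}\qquad\sigma=O(\log n+I)\,b_v .
\]
The same argument applies to $q(v)/B$ and the $q$-charges, since $v$ is fresh at the closing of at most $h$ phases.

\emph{Degrees.} Every edge at $v$ is covered by one of the following cases.
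\begin{enumerate}[itemsep=0pt]
\item The reference forests give $v$ at most $4b_vI$ edges.
\item A link, (L1) or (L3) that charges $v$ gives it at most two edges, and the charge has size $1$.
\item Any other link that gives $v$ an edge gives it at most two, and at least doubles its component. This yields at most $2\log n$ edges.
\item Any other use of (L1) or (L3) that gives $v$ an edge raises its class. So does a redemption in which $v$ is the tail of the chosen edge. This yields at most $2h$ edges.
\item The two paths bought in one use of (L2) give $v$ at most four edges. For a fixed target class $j\in\{1,\dots,h\}$ this happens at most $R$ times. Indeed, after the $R$-th time the component of $v$ contains the tails of $R$ different $j$-tickets. Either it has class at least $j$ already, or these tickets are live and a redemption raises it to class at least $j$. This yields at most $4Rh\le4\log n$ edges.
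\item As the head of chosen tickets, $v$ receives at most $\log n+2g(v)/R$ edges by Lemma~\ref{lm:ticket}. Each of these $g(v)$ tickets came with a $p$-charge of size $1/R$ at $v$, so $g(v)/R\le\sigma$.
\end{enumerate}
Hence $\deg_H(v)=O(\log n+I)\,b_v$. Finally, $I\le\log(2n\rho)/\log R$ by \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the weight in Theorem~\ref{thm:R} be at most $C_1R^2\wopt$, and take $R=\lfloor\sqrt{\alpha/C_1}\rfloor$. If $C$ is large enough, then $\alpha\ge C\log n$ implies $R\ge2$, $R^2\ge\log n$ and $\log R=\Omega(\log\alpha)$. The weight is then at most $\alpha\,\wopt$, and the load is $O(\log n+\log\rho/\log\alpha)$. The load is also trivially less than $n$. The running time is polynomial by Appendix~\ref{sec:time}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AAFPW97}
J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts.
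\newblock On-line routing of virtual circuits with applications to load balancing and machine scheduling.
\newblock {\em Journal of the ACM}, 44(3):486--504, 1997.

\bibitem{AAB96}
B.~Awerbuch, Y.~Azar, and Y.~Bartal.
\newblock On-line generalized {S}teiner problem.
\newblock In {\em SODA}, pages 68--74, 1996.

\bibitem{ANR95}
Y.~Azar, J.~Naor, and R.~Rom.
\newblock The competitiveness of on-line assignments.
\newblock {\em Journal of Algorithms}, 18(2):221--237, 1995.

\bibitem{BC97}
P.~Berman and C.~Coulston.
\newblock On-line algorithms for {S}teiner tree problems.
\newblock In {\em STOC}, pages 344--353, 1997.

\bibitem{DEHLR16}
S.~Dehghani, S.~Ehsani, M.~Hajiaghayi, V.~Liaghat, and H.~R\"acke.
\newblock Online degree-bounded {S}teiner network design.
\newblock arXiv:1704.05430. Conference version in {\em SODA}, 2016.

\bibitem{DEHLRS16}
S.~Dehghani, S.~Ehsani, M.~Hajiaghayi, V.~Liaghat, H.~R\"acke, and S.~Seddighin.
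\newblock Online weighted degree-bounded {S}teiner networks via novel online mixed packing/covering.
\newblock In {\em ICALP}, pages 42:1--42:14, 2016. arXiv:1704.05811.

\bibitem{FR94}
M.~F\"urer and B.~Raghavachari.
\newblock Approximating the minimum-degree {S}teiner tree to within one of optimal.
\newblock {\em Journal of Algorithms}, 17(3):409--423, 1994.

\bibitem{GHHJ26}
I.~Gholami, I.~Hajiaghayi, M.~Hajiaghayi, and P.~Jabbarzade.
\newblock The tight competitive ratio of greedy for online {S}teiner forest.
\newblock arXiv:2610.40569, 2026.

\bibitem{G06}
M.~X. Goemans.
\newblock Minimum bounded degree spanning trees.
\newblock In {\em FOCS}, pages 273--282, 2006.

\bibitem{IW91}
M.~Imase and B.~M. Waxman.
\newblock Dynamic {S}teiner tree problem.
\newblock {\em SIAM Journal on Discrete Mathematics}, 4(3):369--384, 1991.

\bibitem{LS13}
L.~C. Lau and M.~Singh.
\newblock Additive approximation for bounded degree survivable network design.
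\newblock {\em SIAM Journal on Computing}, 42(6):2217--2242, 2013.

\bibitem{MRSR98}
M.~V. Marathe, R.~Ravi, R.~Sundaram, S.~S. Ravi, D.~J. Rosenkrantz, and H.~B. Hunt~III.
\newblock Bicriteria network design problems.
\newblock {\em Journal of Algorithms}, 28(1):142--171, 1998.

\bibitem{R88}
P.~Raghavan.
\newblock Probabilistic construction of deterministic algorithms: approximating packing integer programs.
\newblock {\em Journal of Computer and System Sciences}, 37(2):130--143, 1988.

\bibitem{SL07}
M.~Singh and L.~C. Lau.
\newblock Approximating minimum bounded degree spanning trees to within one of optimal.
\newblock In {\em STOC}, pages 661--670, 2007.

\end{thebibliography}

\appendix

\section{Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} with two instances, one for each term, along the lines of~\cite{DEHLR16}. The first is the halving argument of Azar, Naor and Rom~\cite{ANR95}. In both instances every demand joins a terminal to a root $r$. The \emph{hubs} have degree bound $2$, and all other vertices are unconstrained. We may assume that $n$ exceeds a constant, since a single edge with unit degree bounds forces load $1$.

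\begin{lemma}
Every randomized online algorithm has expected maximum load $\Omega(\log n)$ on some instance with unit weights and at most $n$ vertices.
\end{lemma}
\begin{proof}
Take $2^m$ hubs, each adjacent to $r$. For every dyadic interval $D$ of hubs with $|D|\ge2$, add $|D|/2$ terminals that are adjacent to exactly the hubs of $D$. The graph has $1+2^m+m2^{m-1}$ vertices, so we can take $m=\Omega(\log n)$.

Let $D_0$ be the set of all hubs, and let $D_{i+1}$ be a uniformly random half of $D_i$. Request the terminals of $D_0,D_1,\dots,D_{m-1}$ in this order. The instance is feasible: match the terminals of $D_i$ to the hubs of $D_i\setminus D_{i+1}$, and join these hubs to $r$.

When the terminals of $D_i$ have been served, each of them has an edge to $D_i$. Conditioned on the run so far, the single hub of $D_m$ is uniform in $D_i$. In expectation it therefore receives at least $1/2$ of an edge from these terminals. Its expected load is at least $m/4$, and some fixed request sequence gives at least this expectation.
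\end{proof}

\begin{lemma}
Let $m=\min\{n-2,\lfloor\log\rho/\log(4\alpha)\rfloor\}$. An algorithm as in Theorem~\ref{thm:lower} has expected maximum load at least $m/4$ on some instance with at most $n$ vertices and weights in $[1,\rho]$.
\end{lemma}
\begin{proof}
Put $A=4\alpha$. Take one hub $z$ and an edge $zr$ of weight $1$. For $i=1,\dots,m$, add a terminal $t_i$ with an edge $t_iz$ of weight $1$ and an edge $t_ir$ of weight $A^i$. Request $t_1,\dots,t_m$ in order.

After $i$ requests, one feasible solution routes $t_i$ through $z$ and joins the earlier terminals directly to $r$. It has weight $2+\sum_{l=1}^{i-1}A^l\le2A^{i-1}$. The sequence could end here, so the expected weight of the algorithm at this point is at most $2\alpha A^{i-1}=A^i/2$. With probability at least $1/2$ it has therefore not bought $t_ir$, and so it has bought $t_iz$. The expected degree of $z$ at the end is at least $m/2$.
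\end{proof}

The larger of the two bounds is $\Omega(\log n+\min\{n,\log\rho/\log\alpha\})$. This proves Theorem~\ref{thm:lower}.

\section{A Polynomial Implementation}\label{sec:time}

Algorithm~\ref{alg:simple} needs only shortest-path computations in the subgraphs induced by the unsaturated vertices.

The main algorithm has $O(\log(n\rho))$ phases. By Lemma~\ref{lm:weight}, each phase uses $O(\log(nR))$ scales. There are fewer than $n$ links in total, since each one merges components.

The set $Y$, and the paths in (M2), (L1) and (L2), are found by shortest-path computations in induced subgraphs. The same holds for a $j$-path of minimum cost once we fix its last vertex.

For (M1), enumerate the scale $\lambda$, the two terminals, a class $j$, and a vertex $v$ with $\cl(v)>j$. We then need a lightest simple path through $v$ between the two terminals, in the subgraph induced by $\{u:q(u)\le\lambda,\ \old(u)\le j\}$. This is a minimum-cost flow of value two from $v$ to the terminals, with unit capacities on the other vertices. If $v$ is one of the terminals, it is just a shortest path.

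Finally, up to the common normalizing factor, every price is a product of polynomially many factors of the forms $1+z\eps/b_v$ and $1/R$. All numbers therefore have polynomial length.

\end{document}
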